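\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Step}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An exact formula for Sobolev norms in weak $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev semi-norm, Marcinkiewicz space, difference quotient, best constant}

\begin{document}

\begin{abstract}
Brezis, Van Schaftingen and Yung showed that the weak $L^p$ quasi-norm of $(u(x)-u(y))/|x-y|^{N/p+1}$ is comparable to $\|\nabla u\|_{L^p(\R^N)}$. We prove that the two quantities are exactly proportional when $N\ge2$ and $p\ge N/(N-1)$. For all $N$ and $p$, including $p=1$, we find the best upper constant up to a factor $1+O(1/N)$. On the line, exact proportionality holds if and only if $p\ge p_*$, for a critical exponent $p_*\in(5/4,\infty)$.
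\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge1$ and $1\le p<\infty$. The Gagliardo semi-norm of $W^{s,p}(\R^N)$, $0<s<1$, is the $L^p$ norm of a difference quotient. At $s=1$ this quotient becomes
\[
Qu(x,y):=\frac{u(x)-u(y)}{|x-y|^{\frac Np+1}},
\]
which lies in $L^p(\R^N\times\R^N)$ only for constant $u$. Brezis, Van Schaftingen and Yung \cite{BVY} discovered that $Qu$ should instead be measured in the Marcinkiewicz space $M^p$ (weak $L^p$). Write
\[
E_\lambda:=\{(x,y):x\ne y,\ |Qu(x,y)|>\lambda\},\qquad
[Qu]_{M^p}^p:=\sup_{\lambda>0}\lambda^p\Leb^{2N}(E_\lambda).
\]
They proved, for $u\in C_c^\infty(\R^N)$, the equivalence
\begin{equation}\label{eq:BVY}
c(N)^p\|\nabla u\|_{L^p}^p\le[Qu]_{M^p}^p\le C(N)\|\nabla u\|_{L^p}^p
\end{equation}
and the limit formula
\begin{equation}\label{eq:limit}
\lim_{\lambda\to\infty}\lambda^p\Leb^{2N}(E_\lambda)=\frac{k(p,N)}{N}\|\nabla u\|_{L^p}^p,
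\qquad k(p,N):=\int_{\Sph^{N-1}}|\omega_1|^p\dif\omega.
\end{equation}
The smoothness assumption was removed by Poliakovsky \cite{Pol} and by Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY}.

The regime $\lambda\to\infty$ has since been studied in detail, for $BV$ functions \cite{Pic,Lah} and in the sense of $\Gamma$-convergence \cite{GP,LYYYZ}; see \cite{Ngu,Pic26} for recent accounts. The upper bound in \eqref{eq:BVY} has been carried over to many other settings, for example in \cite{DLYYZ,DM,PSSY}. Its best constant, however, does not seem to have been determined for any $N$ and $p$. The covering argument of \cite{BVY} gives $C(N)=5^{N+1}|\Sph^{N-1}|/(N(N+1))$, and the factor $5^N$ is also present in \cite[Theorem 2.2]{BSVY}. This is exponentially larger than the constant in \eqref{eq:limit}.

The purpose of this paper is to close that gap. Our main theorem turns \eqref{eq:BVY} into an identity.

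\begin{theorem}\label{thm:exact}
Let $N\ge2$ and $\frac{N}{N-1}\le p<\infty$. Then
\begin{equation}\label{eq:exact}
\Big[\frac{u(x)-u(y)}{|x-y|^{\frac Np+1}}\Big]_{M^p(\R^N\times\R^N)}^p
=\frac{k(p,N)}{N}\,\|\nabla u\|_{L^p(\R^N)}^p
\end{equation}
for all $u\in\dot W^{1,p}(\R^N)$.
\end{theorem}

Here $\dot W^{1,p}$ consists of the locally integrable functions whose gradient is in $L^p$, and $\dot{BV}$ of those whose gradient $Du$ is a finite measure.

For the remaining exponents, very little is lost.

\begin{theorem}\label{thm:all}
Let $N\ge1$ and $1\le p<\infty$. Then
\begin{equation}\label{eq:all}
\frac{k(p,N)}{N}\|\nabla u\|_{L^p}^p\le[Qu]_{M^p}^p\le\frac{k(p,N)}{N+1-\log4}\|\nabla u\|_{L^p}^p
\end{equation}
for all $u\in\dot W^{1,p}(\R^N)$. When $p=1$, the upper bound also holds for $u\in\dot{BV}(\R^N)$, with $|Du|(\R^N)$ in place of $\|\nabla u\|_{L^1}$.
\end{theorem}

One might now expect \eqref{eq:exact} to hold for every $N$ and $p$. This is false, and in dimension one there is a transition.

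\begin{theorem}\label{thm:line}
Let $N=1$. There is an exponent $p_*$ with $5/4<p_*<\infty$ such that \eqref{eq:exact} holds for all $u\in\dot W^{1,p}(\R)$ if $p_*\le p<\infty$, and fails for some $u\in C_c^\infty(\R)$ if $1\le p<p_*$.
\end{theorem}

Let us comment on these statements.

First, Theorem \ref{thm:exact} says that $\lambda^p\Leb^{2N}(E_\lambda)$ never exceeds its limit at infinity. In particular $u\mapsto[Qu]_{M^p}$ satisfies the triangle inequality, although $[\,\cdot\,]_{M^p}$ does not. For $p=2$ it obeys the parallelogram law in every dimension $N\ge2$. The identity extends to all $u\in L^1_{\mathrm{loc}}$, since for $p>1$ its left-hand side is infinite when $u\notin\dot W^{1,p}$ \cite[Theorem 1.3]{BSVY}.

Second, the ratio of the two constants in \eqref{eq:all} is less than $1.63$, and it tends to $1$ as $N\to\infty$, uniformly in $p$. For $u\in\dot{BV}$, Lahti's bound \cite{Lah} gives $[Qu]_{M^1}\ge\frac{k(1,N)}{N+1}|Du|(\R^N)$, so the same asymptotic equality holds there. When $N=p=1$, the best constant $C$ in
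\[
\Leb^2\{(x,y):|u(x)-u(y)|>|x-y|^2\}\le C\int_\R|u'|
\]
satisfies $2<C\le(1-\log2)^{-1}<3.26$.

Third, two questions remain open. We do not know the value of $p_*$; our proof gives only $p_*\le10^7$. We also do not know whether \eqref{eq:exact} holds for all $p\ge1$ when $N\ge2$. The exponent $N/(N-1)$ is not the true threshold (Remark \ref{rem:summary}). On the other hand, an exact formula does hold for \emph{all} $N$ and $p$ if $M^p$ is equipped with a suitable quasi-norm of Kolmogorov type (Theorem \ref{thm:kolm}).

As in \cite{BVY}, we pass to one variable by the method of rotation. We then replace the covering argument by an identity, obtained by differentiating the integral of a truncated difference quotient along the curve on which the increment and the level are linked. Truncated differences were recently used by Dai, Yang, Yuan and Zhao \cite{DYYZ}, following an argument of R.~L.~Frank, to prove lower bounds by dyadic iteration along segments.

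Theorems \ref{thm:exact}, \ref{thm:all} and \ref{thm:line} are proved in Sections \ref{sec:exact}, \ref{sec:all} and \ref{sec:line}. Section \ref{sec:kolm} deals with the Kolmogorov quasi-norms.

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

It costs nothing to work with the weighted family of \cite{BSVY}. Fix $\gamma>0$ and put
\[
\Theta_u(\lambda):=\lambda^p\iint_{\{|u(x)-u(y)|>\lambda|x-y|^{1+\gamma/p}\}}|x-y|^{\gamma-N}\dif x\dif y,
\]
so that $\Theta_u(\lambda)=\lambda^p\Leb^{2N}(E_\lambda)$ when $\gamma=N$. By \cite[Theorem 1.1(a)]{BSVY},
\begin{equation}\label{eq:limitgamma}
\lim_{\lambda\to\infty}\Theta_u(\lambda)=\frac{k(p,N)}{\gamma}\|\nabla u\|_{L^p}^p
\qquad\text{for all }u\in\dot W^{1,p}(\R^N),\ 1\le p<\infty.
\end{equation}
This gives the lower bounds in \eqref{eq:exact} and \eqref{eq:all}, so only upper bounds need to be proved.

For a locally integrable $g\ge0$ on $\R$ and $r,t>0$, set
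\[
A_rg(x):=\frac1r\int_x^{x+r}g,\qquad m(r,t):=\Leb^1\{x:A_rg(x)>t\},
\]
and
\begin{equation}\label{eq:Lambda}
\Lambda_p(g):=\gamma\int_0^\infty r^{\gamma-1}m(r,r^{\gamma/p})\dif r
=p\int_0^\infty t^{p-1}m(t^{p/\gamma},t)\dif t.
\end{equation}
Let $\Step$ be the class of non-negative, compactly supported step functions with finitely many steps. Denote by $K(\gamma,p)$ the least constant such that
\begin{equation}\label{eq:K}
\Lambda_p(g)\le K(\gamma,p)\int_\R g^p\qquad\text{for all }g\in\Step.
\end{equation}
Since the inequality defining $m$ is strict, Fatou's lemma extends \eqref{eq:K} to all non-negative $g\in L^p(\R)$. By Jensen's inequality,
\begin{equation}\label{eq:mono}
\Lambda_p(g)\le\Lambda_q(g^{p/q}),\quad\text{and hence}\quad K(\gamma,p)\le K(\gamma,q),\qquad\text{for }1\le q\le p.
\end{equation}

The next proposition is the method of rotation of \cite{BVY}, applied to directional derivatives.

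\begin{proposition}\label{prop:rot}
For all $u\in\dot W^{1,p}(\R^N)$ and $\lambda>0$,
\begin{equation}\label{eq:rot}
\Theta_u(\lambda)\le K(\gamma,p)\,\frac{k(p,N)}{\gamma}\|\nabla u\|_{L^p}^p.
\end{equation}
When $p=1$ the same holds for $u\in\dot{BV}$, with $|Du|(\R^N)$ on the right. When $N=1$ the constant is optimal, even among $u\in C_c^\infty(\R)$.
\end{proposition}

\begin{proof}
Suppose first that $u$ is smooth. For $\omega\in\Sph^{N-1}$ and $x'\in\omega^\perp$, let $g_{\omega,x'}(s):=|\omega\cdot\nabla u(x'+s\omega)|$. Write $x=x'+s\omega$ and $y=x+r\omega$. Then $|u(y)-u(x)|\le rA_rg_{\omega,x'}(s)$, so that
\begin{equation}\label{eq:slice}
\Theta_u(\lambda)\le\frac{\lambda^p}{\gamma}\int_{\Sph^{N-1}}\int_{\omega^\perp}\Lambda_p(g_{\omega,x'}/\lambda)\dif x'\dif\omega.
\end{equation}
Moreover
\begin{equation}\label{eq:slicenorm}
\int_{\Sph^{N-1}}\int_{\omega^\perp}\int_\R g_{\omega,x'}^p\dif s\dif x'\dif\omega=k(p,N)\|\nabla u\|_{L^p}^p,
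\end{equation}
and \eqref{eq:rot} follows. For general $u$, take mollifications $u_n\to u$ almost everywhere. They do not increase the norm of the gradient, and $\Theta_u(\lambda)\le\liminf_n\Theta_{u_n}(\lambda)$ by Fatou's lemma.

Now let $N=1$, so that $k(p,1)=2$. Given $g\in\Step$, define a compactly supported function $u$ by $u'=g-g(\cdot-T)$. The intervals $[x,x+r]$ counted in $\Lambda_p(g)$ meet the support of $g$ and satisfy $r^{1+\gamma/p}<\|g\|_{L^1}$. For large $T$, these intervals and their translates by $T$ are therefore all counted in $\Theta_u(1)$, each with its two orientations. Hence $\Theta_u(1)\ge\frac4\gamma\Lambda_p(g)$, while $\|u'\|_{L^p}^p=2\int g^p$. Mollifying $u$ proves optimality.
\end{proof}

We turn to $K(\gamma,p)$. For $g\in\Step$ and $r,t>0$, define
\[
G(r,t):=\int_\R(A_rg-t)_+\dif x,\qquad
W(r,t):=\int_{\{A_rg>t\}}\big(g(x+r)-A_rg(x)\big)\dif x.
\]
Both are bounded in absolute value by $\|g\|_{L^1}$, and both vanish for $t\ge\|g\|_{L^\infty}$.

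\begin{lemma}\label{lem:ibp}
Let $g\in\Step$, let $s,\eps>0$, and put $\rho(t):=st^{p/\gamma}$. Then
\[
\int_\eps^\infty t^{p-1}m(\rho(t),t)\dif t
=\eps^{p-1}G(\rho(\eps),\eps)+\int_\eps^\infty t^{p-2}\Big((p-1)G+\frac p\gamma W\Big)(\rho(t),t)\dif t.
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $a(t):=A_{\rho(t)}g(x)$. For almost every $r$ we have
\begin{equation}\label{eq:dA}
r\,\partial_rA_rg(x)=g(x+r)-A_rg(x).
\end{equation}
Thus the locally Lipschitz function $t^{p-1}(a(t)-t)_+$ has, for almost every $t$, the derivative
\[
\one_{\{a(t)>t\}}\Big((p-1)t^{p-2}(a(t)-t)+\frac p\gamma t^{p-2}\big(g(x+\rho(t))-a(t)\big)-t^{p-1}\Big).
\]
Integrate this over $t>\eps$ and $x\in\R$. All the integrands are bounded and have bounded support.
\end{proof}

The heart of the matter is that $W$ is a difference of two non-negative quantities. Set
\begin{align*}
D(r,t)&:=\int_\R(g-t)_+\dif x-G(r,t),\\
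B(r,t)&:=\int_\R(g-t)_+\dif x-\int_{\{A_rg>t\}}\big(g(x+r)-t\big)\dif x.
\end{align*}
Then $D\ge0$ by Jensen's inequality, $B\ge0$ by translation invariance, and $W=D-B$.

\begin{proposition}\label{prop:identity}
Let $p>1$, $g\in\Step$ and $\theta:=\gamma(1-\frac1p)$. Then
\begin{equation}\label{eq:identity}
\int_\R g^p-\Lambda_p(g)=\frac{p^2}{\gamma}\big(X+(\theta-1)Y\big),
\end{equation}
where
\[
X:=\int_0^\infty t^{p-2}B(t^{p/\gamma},t)\dif t,\qquad Y:=\int_0^\infty t^{p-2}D(t^{p/\gamma},t)\dif t
\]
are finite and non-negative. In particular, $K(\gamma,p)\le1$ whenever $\theta\ge1$.
\end{proposition}

\begin{proof}
Take $s=1$ in Lemma \ref{lem:ibp} and let $\eps\to0$. Since $p>1$, the boundary term disappears and the integrals converge absolutely. Substituting $G=\int(g-t)_+-D$ and $W=D-B$, we find
\[
\frac1p\Lambda_p(g)=(p-1)\int_0^\infty t^{p-2}\int_\R(g-t)_+\dif x\dif t-(p-1)Y+\frac p\gamma(Y-X).
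\]
The first term on the right equals $\frac1p\int g^p$, and \eqref{eq:identity} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For $\gamma=N$, the condition $\theta\ge1$ means exactly that $N\ge2$ and $p\ge N/(N-1)$. Propositions \ref{prop:rot} and \ref{prop:identity} give the upper bound, and \eqref{eq:limitgamma} gives the lower bound.
\end{proof}

\begin{remark}
Since $Y\le\frac1{p(p-1)}\int g^p$, the identity \eqref{eq:identity} also gives $K(\gamma,p)\le1/\theta$ when $0<\theta<1$. This is useless at $p=1$, which is the subject of the next section.
\end{remark}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

By Proposition \ref{prop:rot} and \eqref{eq:mono}, the theorem is a consequence of the following estimate with $\gamma=N$.

\begin{proposition}\label{prop:p1}
If $\gamma>\log4-1$, then $K(\gamma,1)\le\dfrac{\gamma}{\gamma+1-\log4}$.
\end{proposition}

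We need a bound for $W$ that involves only the distribution of $A_rg$.

\begin{lemma}\label{lem:W}
For $g\in\Step$ and $r,t>0$,
\[
W(r,t)\le2\int_{t/2}^tm(r,\tau)\dif\tau-t\,m(r,t).
\]
\end{lemma}

\begin{proof}
Let $H:=\{y:A_rg(y-r)>t\}$. Fix $x$, and write $a_1:=A_rg(x-r)$ and $a_2:=A_rg(x)$. If $y\in H\cap[x,x+r]$, then
\[
rt<\int_{y-r}^yg\le ra_1+\int_x^yg.
\]
Thus $H$ misses the initial portion of $[x,x+r]$ on which $\int_x^yg\le r(t-a_1)$. Consequently
\begin{align*}
\frac1r\int_{H\cap[x,x+r]}g
&\le\big(a_2-(t-a_1)_+\big)_+=\big(a_2+\min\{a_1,t\}-t\big)_+\\
&\le\big(a_2-\tfrac t2\big)_++\big(\min\{a_1,t\}-\tfrac t2\big)_+\\
&=\big(a_2-\tfrac t2\big)_++\big(a_1-\tfrac t2\big)_+-(a_1-t)_+.
\end{align*}
Integration in $x$ gives $\int_Hg\le2G(r,t/2)-G(r,t)$. To conclude, note that
\[
W(r,t)=\int_Hg-G(r,t)-t\,m(r,t),\qquad G(r,t/2)-G(r,t)=\int_{t/2}^tm(r,\tau)\dif\tau.\qedhere
\]
\end{proof}

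\begin{proof}[Proof of Proposition \ref{prop:p1}]
The constant $K:=K(\gamma,1)$ is finite. Indeed, \cite[Proposition 2.1]{BVY} gives $\Lambda_1(g)\le C5^\gamma\|g\|_{L^1}$; see also Remark \ref{rem:finite}. Insert Lemma \ref{lem:W} into Lemma \ref{lem:ibp}, with $p=s=1$, and use $G\le\|g\|_{L^1}$. We obtain
\[
(\gamma+1)\int_\eps^\infty m(t^{1/\gamma},t)\dif t
\le\gamma\|g\|_{L^1}+2\int_{1/2}^1\int_0^\infty m(t^{1/\gamma},\kappa t)\dif t\dif\kappa.
\]
The inner integral on the right is $\Lambda_1(g/\kappa)$, which is at most $K\|g\|_{L^1}/\kappa$. Letting $\eps\to0$ and taking the supremum over $g$, we arrive at
\[
(\gamma+1)K\le\gamma+K\log4.\qedhere
\]
\end{proof}

\begin{remark}
The number $\log4$ cannot be lowered in Proposition \ref{prop:p1}. In fact
\[
K(\gamma,1)=1+\frac{\log4-1+o(1)}{\gamma}\qquad\text{as }\gamma\to\infty.
\]
To see this, let $g$ approach $\gamma\sum_{j=1}^n\delta_j$, and put $R:=\gamma^{1/(\gamma+1)}$ and $R':=2^{1/(\gamma+1)}R$. For large $\gamma$ we have $1<R<R'<2$. An interval is counted in $\Lambda_1$ if it has length less than $R$ and contains an atom, or if it has length less than $R'$ and contains two. Using Fatou's lemma and letting $n\to\infty$, we get
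\begin{align*}
K(\gamma,1)&\ge\int_0^Rr^{\gamma-1}\min\{r,1\}\dif r+\int_R^{R'}r^{\gamma-1}(r-1)\dif r\\
&=\frac{\gamma}{\gamma+1}-\frac1{\gamma(\gamma+1)}+\frac2R\big(1-2^{-1/(\gamma+1)}\big),
\end{align*}
which has the stated expansion.
\end{remark}

\section{Proof of Theorem \ref{thm:line}}\label{sec:line}

Throughout this section we write
\[
b:=\frac\gamma p,\qquad\rho(t):=t^{1/b},\qquad\theta=b(p-1).
\]
When $\gamma=1$ we have $\theta<1$ for every $p$, so Proposition \ref{prop:identity} never applies directly. The theorem rests on two complementary facts.

\begin{proposition}\label{prop:fail}
If $\theta\le1/5$, then $K(\gamma,p)>1$.
\end{proposition}

\begin{proposition}\label{prop:XY}
If $\theta\ge1/2$, then $Y\le10^7X$ for all $g\in\Step$. Hence, by \eqref{eq:identity}, $K(\gamma,p)\le1$ whenever $\theta\ge1-10^{-7}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:line}]
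Take $\gamma=1$. By \eqref{eq:limitgamma} and Proposition \ref{prop:rot}, the identity \eqref{eq:exact} holds on $\dot W^{1,p}(\R)$ if $K(1,p)\le1$. Otherwise it fails for some $u\in C_c^\infty(\R)$. The set $\{p\ge1:K(1,p)\le1\}$ is closed, because $\Lambda_p(g)\le\liminf_{q\to p}\Lambda_q(g)$ by Fatou's lemma. It contains $10^7$ by Proposition \ref{prop:XY}, and it does not contain $5/4$ by Proposition \ref{prop:fail}. By \eqref{eq:mono}, it is a half-line $[p_*,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Let $z:=7\pi/6$, $S(w):=(\sin w)/w$ and $\phi(t):=S(z\rho(t))$. Consider
\[
g(y):=1+\eps c(y),\qquad c(y):=\cos(2zy).
\]
The mean of $g$ on the interval with centre $y$ and length $\rho(t)$ is $1+\eps\phi(t)c(y)$. For small $\eps$, the function $t\mapsto1+\eps\phi(t)c(y)-t$ is positive for $t<1-\eps$, negative for $t>1+\eps$, and strictly decreasing in between. Its unique zero is
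\[
\sigma(y)=1+\eps\phi(1)c(y)+\eps^2\phi(1)\phi'(1)c(y)^2+O(\eps^3),
\]
uniformly in $y$. The intervals with centre $y$ that are counted in $\Lambda_p$ are those of length less than $\rho(\sigma(y))$, and they contribute $\sigma(y)^p$.

Apply \eqref{eq:K} to $g\one_{[0,T]}$, divide by $T$, and let $T\to\infty$. This gives $\langle\sigma^p\rangle\le K(\gamma,p)\langle g^p\rangle$, where $\langle\cdot\rangle$ is the mean over a period. Since $\phi'(1)=zS'(z)/b$, Taylor expansion yields
\[
\langle\sigma^p\rangle-\langle g^p\rangle
=\frac{p\eps^2}{4b}\Big(2zS(z)S'(z)-\theta\big(1-S(z)^2\big)\Big)+O(\eps^3).
\]
For $\theta\le1/5$, the expression in parentheses is at least
\[
\frac{\sin2z}{z}-\frac15-\frac95S(z)^2=\frac{3\sqrt3}{7\pi}-\frac15-\frac{81}{245\pi^2}>0.002.
\]
Thus $K(\gamma,p)>1$.
\end{proof}

The idea behind Proposition \ref{prop:XY} is geometric. The quantity $Y$ counts segments that cross the graph of a primitive of $g$ at least twice. The quantity $X$ counts how often such pairs of crossings appear or disappear as a segment slides along its own line. If $X$ were much smaller than $Y$, many lines with different slopes would follow the graph over a long distance, which is impossible.

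Fix $g\in\Step$. For $t>0$ and $r=\rho(t)$, define
\[
d(x,t):=\min\Big\{\int_x^{x+r}(g-t)_+,\ \int_x^{x+r}(g-t)_-\Big\},\qquad\delta(x,t):=\frac{d(x,t)}{r},
\]
where $a_-:=\max\{-a,0\}$, and
\[
\beta(x,t):=\begin{cases}
(g(x)-t)_-+(g(x+r)-t)_-&\text{if }A_rg(x)>t,\\
(g(x)-t)_++(g(x+r)-t)_+&\text{otherwise.}
\end{cases}
\]
Then
\begin{equation}\label{eq:densities}
\int_\R\delta(x,t)\dif x=D(r,t),\qquad\int_\R\beta(x,t)\dif x=2B(r,t).
\end{equation}
The first equality holds because $\delta=A_r((g-t)_+)-(A_rg-t)_+$. In the second, the terms involving $g(x+r)$ integrate to $B(r,t)$ by definition. So do the terms involving $g(x)$, since
\[
\int_{\{A_rg>t\}}\big(g(x+r)-g(x)\big)\dif x=r\int_\R\partial_x(A_rg-t)_+\dif x=0.
\]

Call $t$ \emph{admissible} if it is not a value of $g$ and the set $\{x:A_{\rho(t)}g(x)=t\}$ is null. For fixed $x$, the equation $\int_x^{x+r}g=r^{1+b}$ has finitely many solutions $r$. By Fubini's theorem, almost every $t$ is therefore admissible. Let $L:=2^{20}$, and call $(x,t)$ \emph{persistent} if $t$ is admissible and
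\begin{equation}\label{eq:persistent}
d(x,t)>2\int_{x-r}^{x+Lr}\beta(y,t)\dif y,\qquad r=\rho(t).
\end{equation}

\begin{lemma}\label{lem:persist}
If $(x,t)$ is persistent and $r=\rho(t)$, then
\begin{align}
d(y,t)&\ge\tfrac12d(x,t)&&\text{for }x\le y\le x+Lr,\label{eq:pers1}\\
|A_Rg(x)-t|&\le3d(x,t)/R&&\text{for }0<R\le Lr.\label{eq:pers2}
\end{align}
\end{lemma}

\begin{proof}
The function $V(y):=\int_0^y(g-t)$ is piecewise affine, with no flat piece. For almost every $c$, the level set $\{V=c\}$ is finite and contains no break point of $V$. Since $t$ is admissible, for almost every $c$ it also contains no two points at distance $r$. We consider only such $c$, and call the points of $\{V=c\}$ crossings. They are alternately upward ($g>t$) and downward ($g<t$).

Let $n_c(y)$ be the integer part of half the number of crossings in $[y,y+r]$. This is the smaller of the numbers of upward and of downward crossings there. When these two numbers differ, the sign of their difference is that of $V(y+r)-V(y)$, which does not depend on $c$. The area formula thus gives
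\[
d(y,t)=\int_\R n_c(y)\dif c.
\]

The function $n_c$ jumps, by $\pm1$, only at points $y$ such that one endpoint of $[y,y+r]$ is a crossing and the number of crossings in $[y,y+r]$ is even. At such a point, $V(y+r)<V(y)$ if that endpoint is an upward crossing, and $V(y+r)>V(y)$ if it is a downward one. Let $v_c$ be the number of such points in $J:=[x-r,x+Lr]$. Then $|n_c(y)-n_c(x)|\le v_c$ on $J$. By the area formula and \eqref{eq:persistent},
\[
\int_\R v_c\dif c\le\int_J\beta(y,t)\dif y<\tfrac12d(x,t).
\]
It follows that $\frac12d(x,t)\le d(y,t)\le\frac32d(x,t)$ for $y\in J$, which proves \eqref{eq:pers1}. It also follows that $n_c(x)>v_c$ for some $c$. For this $c$, every interval $[y,y+r]$ with $y\in J$ contains at least two crossings.

Given $z\in[x,x+Lr]$, let $y$ be the last crossing in $[z-r,z]$. Then $y\in J$, so $[y,y+r]$ contains another crossing, which must lie to the right of $z$. Within $[y,y+r]$, the function $V$ thus goes from $c$ to $V(z)$ and back to $c$. Hence
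\[
|V(z)-c|\le d(y,t)\le\tfrac32d(x,t).
\]
Since $R(A_Rg(x)-t)=V(x+R)-V(x)$, we obtain \eqref{eq:pers2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:XY}]
By \eqref{eq:densities}, $Y=\iint t^{p-2}\delta(x,t)\dif x\dif t$. By \eqref{eq:densities} and \eqref{eq:persistent}, the pairs that are not persistent contribute at most $4(L+1)X$ to this integral. We shall show that the persistent pairs contribute at most $Y/2$. As $Y$ is finite, this gives $Y\le8(L+1)X\le10^7X$.

Fix $x$, write $\delta(t):=\delta(x,t)$, and let $P$ be the set of $t$ for which $(x,t)$ is persistent. It suffices to prove that
\begin{equation}\label{eq:half}
\int_Pt^{p-2}\delta(t)\dif t\le\frac I2,\qquad\text{where }I:=\int_0^\infty t^{p-2}\delta(t)\dif t.
\end{equation}
We use two consequences of Lemma \ref{lem:persist}.
\begin{itemize}
\item[(a)] If $t\in P$, $t\le t'\le t+\delta(t)/4$ and $\rho(t')\le L\rho(t)$, then $\delta(t')\ge\delta(t)/8$.
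\item[(b)] If $t,t'\in P$, $t\le t'$ and $\rho(t')\le2\rho(t)$, then $t'-t\le(3\delta(t)+6\delta(t'))/L$.
\end{itemize}
For (a), put $r=\rho(t)$ and $r'=\rho(t')$. The interval $[x,x+r']$ contains at least $r'/(2r)$ consecutive intervals of length $r$. On each of them, the integrals of $(g-t)_\pm$ are at least $r\delta(t)/2$ by \eqref{eq:pers1}. Hence those of $(g-t')_\pm$ are at least $r\delta(t)/4$, and (a) follows by summation. For (b), apply \eqref{eq:pers2} to both $t$ and $t'$, with the same $R=L\rho(t)$.

Let $b_0:=\min\{b,1\}$, and first consider
\[
P':=\{t\in P:\delta(t)>56\,b_0t\}.
\]
Since $g\ge0$, we have $\delta(t)\le t$. So $P'$ is empty unless $b=b_0<1/56$. In that case $2^{10b}-1\le14b$, and (a) applies to every $t\in P'$ with $t'=2^{10b}t$. Therefore
\begin{equation}\label{eq:large}
\int_{P'}t^{p-2}\delta(t)\dif t\le8\int_0^\infty t^{p-2}\delta(2^{10b}t)\dif t=8\cdot2^{-10\theta}I\le\frac I4.
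\end{equation}

Next, split $P\setminus P'$ into the sets
\[
P_\eta:=\{t\in P\setminus P':\eta<\delta(t)\le2\eta\},\qquad\eta\in2^{\mathbb Z}.
\]
Fix $\eta$ and put $\ell:=\eta/224$. If $t\in P_\eta$ and $t\le t'\le t+2\ell$, then $t'/t\le1+b_0/2$, and so
\[
\rho(t')\le2\rho(t),\qquad t^{p-2}\le2(t')^{p-2}.
\]
Let $T_j:=(j\ell,(j+1)\ell]$ for $j\ge0$, and suppose that $T_j$ meets $P_\eta$. By (b), the set $T_j\cap P_\eta$ has diameter at most $18\eta/L$. By (a), $\delta\ge\eta/8$ on all of $T_{j+1}$. We also have
\[
\int_{T_j\cap P_\eta}t^{p-2}\delta(t)\dif t
\le2\eta\cdot\frac{18\eta}{L}\cdot\frac2\ell\int_{T_{j+1}}t^{p-2}\dif t
\le\frac{2^{14}}{L}\,\eta\int_{T_{j+1}}t^{p-2}\dif t.
\]
Sum over these $j$ and then over $\eta$. The dyadic numbers $\eta\le8\delta(t)$ add up to at most $16\delta(t)$, so
\[
\int_{P\setminus P'}t^{p-2}\delta(t)\dif t
\le\frac{2^{14}}{L}\sum_\eta\eta\int_{\{\delta\ge\eta/8\}}t^{p-2}\dif t\le\frac{2^{18}}{L}I=\frac I4.
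\]
Together with \eqref{eq:large}, this proves \eqref{eq:half}.
\end{proof}

\begin{remark}\label{rem:summary}
For every $N\ge1$ and $\gamma>0$ we have shown that
\[
\sup_{\lambda>0}\Theta_u(\lambda)=\frac{k(p,N)}{\gamma}\|\nabla u\|_{L^p}^p
\qquad\text{for all }u\in\dot W^{1,p}(\R^N),
\]
provided that $\gamma(1-\frac1p)\ge1-10^{-7}$. In particular, Theorem \ref{thm:exact} extends slightly below $p=N/(N-1)$. When $N=1$, this identity fails if $\gamma(1-\frac1p)\le\frac15$. We have not tried to optimize either number.
\end{remark}

\section{Recovering an exact formula for every exponent}\label{sec:kolm}

For $0<q<p$ and $f$ measurable on $\R^{2N}$, let
\[
[f]_{M^p,q}:=\sup_F\,\Leb^{2N}(F)^{\frac1p-\frac1q}\Big(\int_F|f|^q\Big)^{\frac1q},
\]
where $F$ ranges over the sets of finite positive measure. Kolmogorov's classical inequality states that
\[
[f]_{M^p}\le[f]_{M^p,q}\le\Big(\frac p{p-q}\Big)^{\frac1q}[f]_{M^p}.
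\]
These are thus equivalent quasi-norms on $M^p$. With them, the failure described in Theorem \ref{thm:line} disappears, and the end-point $p=1$ is covered in every dimension.

\begin{theorem}\label{thm:kolm}
Let $N\ge1$, $1\le p<\infty$ and $0<q<p$, with $q\ge p(1-\frac2N)$. Then
\[
[Qu]_{M^p,q}^p=\Big(\frac p{p-q}\Big)^{\frac pq}\,\frac{k(p,N)}{N}\|\nabla u\|_{L^p}^p
\]
for all $u\in\dot W^{1,p}(\R^N)$.
\end{theorem}

The reason is that the sharp inequality always holds on average over the level.

\begin{proposition}\label{prop:average}
For every $\gamma>0$ and every non-negative $g\in L^1(\R)$,
\[
\int_0^12s^{1-\gamma}\Lambda_1(s^\gamma g)\dif s\le\|g\|_{L^1}.
\]
\end{proposition}

\begin{proof}
By Fatou's lemma we may assume that $g\in\Step$. For fixed $t$, the function
\[
\Phi(r):=rG(r,t)=\int_\R\Big(\int_x^{x+r}(g-t)\Big)_+\dif x
\]
satisfies $\Phi(r)\le\Phi(\sigma)+\Phi(r-\sigma)$ for $0<\sigma<r$. Integrating in $\sigma$ gives $r\Phi(r)\le2\int_0^r\Phi$. By \eqref{eq:dA}, $G(\cdot,t)$ is locally Lipschitz and $W=r\,\partial_rG$ for almost every $r$. Hence
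\[
\int_0^1sW(sr,t)\dif s=\frac1{r^2}\int_0^r\sigma^2\partial_\sigma G(\sigma,t)\dif\sigma
=\frac1{r^2}\Big(r\Phi(r)-2\int_0^r\Phi\Big)\le0.
\]
Multiply the identity of Lemma \ref{lem:ibp}, with $p=1$, by $2s$, and integrate over $0<s<1$. Letting $\eps\to0$, we get
\[
\int_0^12s\int_0^\infty m(st^{1/\gamma},t)\dif t\dif s\le\|g\|_{L^1}.
\]
The inner integral is $s^{-\gamma}\Lambda_1(s^\gamma g)$.
\end{proof}

\begin{remark}\label{rem:finite}
Keeping only $s\ge1/2$ in Proposition \ref{prop:average} gives $\frac34\Lambda_1(2^{-\gamma}g)\le\|g\|_{L^1}$, that is, $K(\gamma,1)\le\frac432^\gamma$. So none of our upper bounds depends on a covering lemma. Combined with Proposition \ref{prop:p1} and \eqref{eq:mono}, this also shows that $K(\gamma,p)<3$ for all $\gamma>0$ and $p\ge1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:kolm}]
Take $\gamma=N$ and put $\Theta_\infty:=\frac{k(p,N)}{N}\|\nabla u\|_{L^p}^p$. We may assume that $\Theta_\infty>0$. For smooth $u$, combine \eqref{eq:slice}, the inequality $\Lambda_p(g)\le\Lambda_1(g^p)$, Proposition \ref{prop:average} and \eqref{eq:slicenorm}. This gives
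\begin{equation}\label{eq:avN}
\int_0^12s\,\Theta_u(\lambda s^{-N/p})\dif s\le\Theta_\infty\qquad\text{for all }\lambda>0.
\end{equation}
By mollification and Fatou's lemma, \eqref{eq:avN} holds for all $u\in\dot W^{1,p}$.

Fix $\lambda$ and set $H(\sigma):=\int_0^\sigma2s\,\Theta_u(\lambda s^{-N/p})\dif s$. Applying \eqref{eq:avN} at the level $\lambda\sigma^{-N/p}$ shows that $H(\sigma)\le\sigma^2\Theta_\infty$. By assumption, $a:=N(1-q/p)$ lies in $(0,2]$. Integration by parts then gives
\[
\int_0^1as^{a-1}\Theta_u(\lambda s^{-N/p})\dif s
=\frac a2\Big(H(1)+(2-a)\int_0^1s^{a-3}H(s)\dif s\Big)\le\Theta_\infty.
\]
After the substitution $\mu=\lambda s^{-N/p}$, this reads
\begin{equation}\label{eq:tail}
\int_{\R^{2N}}\big(|Qu|^q-\lambda^q\big)_+=q\int_\lambda^\infty\mu^{q-p-1}\Theta_u(\mu)\dif\mu
\le\frac q{p-q}\lambda^{q-p}\Theta_\infty.
\end{equation}

Given $F$, choose $\lambda$ so that $\lambda^p\Leb^{2N}(F)=\Theta_\infty$. Then
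\[
\int_F|Qu|^q\le\lambda^q\Leb^{2N}(F)+\frac q{p-q}\lambda^{q-p}\Theta_\infty
=\frac p{p-q}\,\Theta_\infty^{q/p}\,\Leb^{2N}(F)^{1-q/p},
\]
which is the upper bound. For the lower bound, take $F=E_\lambda$ and let $\lambda\to\infty$. By \eqref{eq:limitgamma} and the equality in \eqref{eq:tail},
\[
\Leb^{2N}(E_\lambda)\sim\lambda^{-p}\Theta_\infty,\qquad
\int_{E_\lambda}|Qu|^q\sim\frac p{p-q}\lambda^{q-p}\Theta_\infty.
\]
The upper bound is therefore attained in the limit.
\end{proof}

\end{document}
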